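# The attractor of the oscillon equation: exact structure, sharp basin, and potentials of arbitrary growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Plinio, Duane and Temam proved that the oscillon equation has a regular time-dependent attractor of finite fractal dimension. We determine this attractor exactly: it consists of spatially constant states, and it is a point or a connected set of finite length. We identify the attractor in every space dimension and with no upper bound on the growth of the potential. For polynomial potentials we find the exact energy threshold for pullback attraction. On the circle we also classify all solutions by their energy growth as $t\to-\infty$, and exactly three rates occur.

## 1. Previous results and what is new

We study
$$u_{tt}+\omega(t)u_t-\mu(t)\Delta u+\varphi(u)=0,\qquad \varphi=V'. \tag{1}$$
The *original oscillon equation* is the case $x\in\mathbb R/\mathbb Z$, $\omega=H>0$, $\mu=e^{-2Ht}$. The best previous results known to me are the following.

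* **One dimension.** Di Plinio, Duane and Temam [1, Theorems 4.1, 6.1] treat the original equation with potentials of polynomial growth. They construct an attractor $\mathcal A(t)$ which pullback attracts the families whose energy is bounded as $t\to-\infty$. They bound its weighted $H^2\times H^1$ norm by an increasing function of $t$. Under a further hypothesis on $\varphi''$, they bound its fractal dimension in the same way. They leave open whether the attractor is trivial for
$$V_\alpha(y)=\tfrac12y^2-\tfrac14y^4+\tfrac\alpha6y^6,\qquad \tfrac14<\alpha<\tfrac9{20},$$
and suggest that a nontrivial attractor might explain oscillons [1, §1 and Remark 5.1].
* **Three dimensions.** The same authors [2] prove existence, regularity and finite dimension for Dirichlet conditions and variable $\omega,\mu$. The potential has at most quartic growth.
* **Related work.** The abstract theory is developed in [3], and fractional approximations with bounded $\mu$ are studied in [4]. For autonomous damped waves in three dimensions, attractors in the energy space are known for quintic $\varphi$ [5], and weak attractors are known for supercritical $\varphi$ [6]. Reduction to an ODE under large constant diffusivity is classical for well-posed problems: see [7] for parabolic systems and [8, 9] for damped waves.

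The new results are these.

1. The attractor is identified exactly, with strong attraction, in every dimension and without a growth restriction on $V$ (Theorem 1).
2. Its dimension is exactly $0$ or $1$ (Theorem 2). This settles the question about $V_\alpha$.
3. For polynomial potentials, bounded energy is replaced by a necessary and sufficient growth condition (Theorem 3).
4. For polynomial potentials, all solutions of the original equation are classified at $t=-\infty$ (Theorem 4).

We assume $\mu(t)\to\infty$ as $t\to-\infty$. This covers [1] and the expanding-universe models of [2], but not every coefficient allowed in [2].

## 2. Statements

Let $M$ be a smooth compact connected Riemannian manifold of any dimension $d\ge1$, with its measure normalized to have mass one. Let $A=-\Delta$, with Neumann or Dirichlet conditions if $M$ has a boundary. In the Dirichlet case, $H^1$ means $H^1_0$ and we assume $\varphi(0)=0$.

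We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product, and $\int$ for integration over $M$. We always split
$$u=m+w,\qquad m\in\ker A,\quad w\perp\ker A .$$
Thus $m=\int u$, except in the Dirichlet case, where $m=0$. There is $\lambda>0$ with $\lambda\|w\|^2\le\|\nabla w\|^2$.

Our standing assumptions are:

**(C)** The functions $\omega\in C(\mathbb R)$ and $\mu\in C^1(\mathbb R)$ are positive. Both $\omega$ and $1/\omega$ are bounded on each half-line $(-\infty,T]$. Also $\mu'\le0$, and $\mu(t)\to\infty$ as $t\to-\infty$.

**(V)** $V\in C^2(\mathbb R)$, and
$$\liminf_{|y|\to\infty}\frac{V(y)}{y^2}>0,\qquad \liminf_{|y|\to\infty}\frac{y\varphi(y)}{V(y)}>0 .$$

Condition (V) holds whenever $\liminf_{|y|\to\infty}V''>0$. It therefore includes all potentials in [1, 2], as well as $e^{y^2}$.

Adding a constant, we arrange $\min V=1$. Fix any $q\ge2$ with $\liminf_{|y|\to\infty} V(y)/|y|^q>0$. There are $\theta\in(0,1]$ and $\rho\ge1$ such that
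$$V(y)\ge\theta(y^2+|y|^q)\quad(y\in\mathbb R),\qquad y\varphi(y)\ge\theta V(y)\quad(|y|\ge\rho). \tag{2}$$
As in [1], let $X_t=(H^1\cap L^q)\times L^2$ with
$$\|(u,v)\|_{X_t}=\mu(t)^{1/2}\|\nabla u\|+\|u\|_{L^q}+\|v\| .$$
We write $\operatorname{dist}_{X_t}$ for the Hausdorff semidistance, and set
$$E_t(u,v)=\tfrac12\|v\|^2+\tfrac12\mu(t)\|\nabla u\|^2+\int V(u),\qquad B_t(R)=\{E_t\le R\}.$$
Along a trajectory, $E(t)$ means $E_t(u(t),u_t(t))$.

**Solutions.** A *regular trajectory* is either a classical solution of (1) or a solution of its Galerkin projection onto the first $n$ eigenfunctions of $A$.

A *weak solution* on $[s,\infty)$ has $(u,u_t)$ weakly continuous in $H^1\times L^2$, has $\varphi(u)\in L^1(M\times(s,T))$ for all $T$, and satisfies (1) tested against each eigenfunction. It is *admissible* if $E(s)<\infty$ and there are regular trajectories $u^k$, with energies $E^k$, such that
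$$E^k(s)\to E(s),\qquad (u^k,u^k_t)(t)\rightharpoonup(u,u_t)(t)\ \text{ in }H^1\times L^2\ \text{ for every }t\ge s .$$
Working with Galerkin limits is customary for supercritical problems [6].

Every finite-energy datum has an admissible solution (Lemma 5). We do not assume uniqueness. Let $S(t,s)B$ be the set of values at time $t$ of all admissible solutions with data in $B$ at time $s$. In the settings of [1, 2], weak solutions are unique and $S$ is the process studied there.

**The ODE.** Consider
$$y''+\omega(t)y'+\varphi(y)=0. \tag{3}$$
Let $K(t)\subset\mathbb R^2$ be the set of states $(y(t),y'(t))$ of those solutions for which $(y,y')$ is bounded at $-\infty$. Regarding numbers as constant functions, define
$$\mathcal A(t)=K(t),\qquad\text{except that }\mathcal A(t)=\{0\}\text{ in the Dirichlet case.}$$
The set $\mathcal Z=\varphi^{-1}(0)$ is nonempty and compact. Put $V_*=\max_{\mathcal Z}V$.

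**Theorem 1 (the attractor).** *Assume (C) and (V).*

*(a) The sets $\mathcal A(t)$ are nonempty and compact, $\mathcal A(t)\subset B_t(V_*)$, and $S(t,s)\mathcal A(s)=\mathcal A(t)$.*

*(b) For each $T$ there is $\kappa>0$ such that every admissible solution with $E(s)\le R$ satisfies*
$$\|(w,w_t)(t)\|_{X_t}\le C_{R,T}\,e^{-2\kappa(t-s)/q},\qquad s\le t\le T .$$

*(c) For all $t$ and $R$,*
$$\lim_{s\to-\infty}\operatorname{dist}_{X_t}\big(S(t,s)B_s(R),\mathcal A(t)\big)=0 .$$

By (c), $\mathcal A$ contains every invariant family whose energy is bounded at $-\infty$. By (a), it is contained in every closed family with property (c). Hence $\mathcal A$ is the attractor of [1], and that of [2] when (C) holds.

**Theorem 2 (dimension).** *Assume (C) and (V), and exclude the Dirichlet case.*

*(a) If $\varphi$ has exactly one zero $y_0$, then $\mathcal A(t)=\{(y_0,0)\}$.*

*(b) Otherwise $\mathcal A(t)$ is connected and has Hausdorff dimension exactly $1$.*

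*(c) If $\omega$ is constant, then $\mathcal A(t)$ is independent of $t$ and lies in a finite union of curves of finite length. In case (b), its fractal (box-counting) dimension is then exactly $1$.*

The derivative $V_\alpha'(y)=y(1-y^2+\alpha y^4)$ has a single zero precisely when $\alpha>1/4$. So **the attractor for $V_\alpha$ is $\{0\}$ if $\alpha>1/4$, and has dimension one if $0<\alpha\le1/4$.** For every potential satisfying (V), the attractor contains no spatially localized structure.

**Theorem 3 (sharp basin).** *Exclude the Dirichlet case. Let $V$ be a polynomial of even degree $q\ge4$ with positive leading coefficient. Let $\mu=e^{-2Ht}$, and let $\omega>0$ be a constant with $(q-2)\omega\le(q+2)H$. Put*
$$\gamma=\frac{2q\,\omega}{q+2}.$$
*Then for every $t$ and every function $R:\mathbb R\to[1,\infty)$,*
$$\lim_{s\to-\infty}\operatorname{dist}_{X_t}\big(S(t,s)B_s(R(s)),\mathcal A(t)\big)=0\iff\lim_{s\to-\infty}e^{\gamma s}R(s)=0 .$$

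The condition on $\omega$ always holds when $\omega=H$. For the $d$-dimensional Hubble damping $\omega=dH$ it reads $(d-1)q\le2(d+1)$, which includes $d=3$, $q=4$.

**Theorem 4 (classification).** *Consider the original oscillon equation with $V$ as in Theorem 3, so that $\gamma=2qH/(q+2)<2H$. Every finite-energy solution extends to all $t\in\mathbb R$, and exactly one of the following holds.*

1. *It lies in $\mathcal A$, and $E(s)\le V_*$ for all $s$.*
2. *It is spatially constant, and $e^{\gamma s}E(s)$ has a finite positive limit as $s\to-\infty$.*
3. *It is not spatially constant, and $e^{2Hs}E(s)$ has a finite positive limit as $s\to-\infty$.*

*In particular, a solution is spatially constant if and only if $E(s)=o(e^{2H|s|})$ as $s\to-\infty$.*

## 3. Preliminaries

Regular trajectories can be tested with $u$, with $u_t$, and with elements of $\ker A$. With $I=\langle u,u_t\rangle$, they satisfy
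$$E'=-\omega\|u_t\|^2+\tfrac12\mu'\|\nabla u\|^2\le0,\qquad I'=\|u_t\|^2-\omega I-\mu\|\nabla u\|^2-\int u\varphi(u). \tag{4}$$
In particular, Galerkin trajectories exist for all later times.

**Lemma 5.** *Every datum $(u_0,v_0)$ with $E_s(u_0,v_0)<\infty$ has an admissible solution.*

*Proof.* We use the argument of Strauss [10]. First approximate $u_0$ in three steps.

* Truncate $u_0$ at heights $\pm l$ with $l\ge\rho$. By (2), this does not increase $V(u_0)$.
* Apply $e^{-\varepsilon A}$, which is a contraction in $L^\infty$.
* Truncate the eigenfunction expansion, which now converges uniformly.

Each approximation converges in $H^1$, and $\int V$ converges by dominated convergence. Projecting $v_0$ as well, we get Galerkin trajectories $u^k$, of dimensions tending to infinity, whose data and initial energies converge to the given ones.

By (4), along a subsequence, $u^k\to u$ in $C([s,T];L^2)$ for every $T$ and almost everywhere. Also $u^k(t)\rightharpoonup u(t)$ in $H^1$ for each $t$, and $u_t^k\rightharpoonup u_t$ weakly-$*$ in $L^\infty(s,T;L^2)$.

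Integrating the identity for $I'$ bounds $\int_s^T\!\int u^k\varphi(u^k)$. Since $y\varphi(y)>0$ for $|y|\ge\rho$, it follows that
$$\int_s^T\!\!\int_{\{|u^k|>l\}}|\varphi(u^k)|\le C/l\qquad(l\ge\rho).$$
By Vitali's theorem, $\varphi(u^k)\to\varphi(u)$ in $L^1(M\times(s,T))$. We now pass to the limit in the time-integrated equation for each Fourier coefficient. This gives the equation for $u$, the weak continuity of $u_t$, and $u^k_t(t)\rightharpoonup u_t(t)$ for every $t$. ∎

For (3), the energy $e=\frac12y'^2+V(y)$ satisfies $-2\omega e\le e'=-\omega y'^2\le0$. So (3) defines $C^1$ diffeomorphisms $\Phi(t,s)$ of $\mathbb R^2$. Let $D_R=\{(y,v):\frac12v^2+V(y)\le R\}$.

**Lemma 6.** *If a solution of (3) has $(y,y')$ bounded at $-\infty$, then $(y,y')$ converges there to a point of $\mathcal Z\times\{0\}$. If $\omega$ is constant, the same holds for every solution at $+\infty$. The set $K(t)$ is compact and connected, and $\mathcal Z\times\{0\}\subset K(t)\subset D_{V_*}$.*

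*Proof.* On the relevant half-line, $\omega\ge\omega_->0$, so $y'\in L^2$. Since $y''$ is bounded, $y'\to0$. Integrating (3) over unit intervals then gives $\varphi(y(t))\to0$. The limit values of $y$ therefore form an interval on which $\varphi=0$.

Suppose this interval is not a point. Then $y$ crosses a fixed subinterval $[y_1,y_2]$ at arbitrarily remote times. During a crossing, $y''=-\omega y'$. So $y'$ keeps its sign and changes by at least $\omega_-(y_2-y_1)$. This contradicts $y'\to0$, and proves convergence.

Since $e$ is nonincreasing, $K(t)\subset D_{V_*}$. Consequently
$$K(t)=\bigcap_{s\le t}\Phi(t,s)D_R\qquad(R\ge V_*).$$
For large $R$, the compact set $D_R$ is connected, by (2). The intersection is nested, so $K(t)$ is compact and connected. It plainly contains $\mathcal Z\times\{0\}$. ∎

## 4. Proof of Theorem 1

Splitting off the mean is the classical large-diffusivity idea [7, 8]. Here no Sobolev inequality controls $\varphi(u)$. We use instead a relative energy, in the spirit of Struwe [11], and cut the nonlinearity far above the range of the mean. The part above the cut is then absorbed by its own dissipation.

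Fix $T$ and $R$. Consider a regular trajectory with $E(s)\le R$, where $s\le T$. Constants $C$ may depend on $R$ and $T$, but not on $s$ or on the trajectory.

**The cut.** By (2) and (4), there is $L=L(R)\ge\rho$ with $|m|,|m'|\le L$ for $t\ge s$. Set
$$\nu=\tfrac14\min\Big\{1,\inf_{t\le T}\omega(t)\Big\},\qquad b=L+\frac{2L}{\nu},\qquad \kappa=\frac{\nu\theta}{40}.$$
Let $\zeta$ be smooth, even and nondecreasing in $|y|$, with $\zeta=0$ for $|y|\le b$ and $\zeta=1$ for $|y|\ge b+1$. Define
$$\varphi_0=(1-\zeta)\varphi,\qquad\varphi_1=\zeta\varphi,\qquad V_1(y)=\int_0^y\varphi_1(\sigma)\,d\sigma .$$
Then $\varphi_0$ is globally Lipschitz and $V-V_1$ is bounded.

If $|y|\ge b$ and $|m|\le L$, then $y$, $y-m$ and $\varphi(y)$ have the same sign, and $|y-m|\ge\max\{2L/\nu,|y|/2\}$. The monotonicity of $\zeta$ and (2) give
$$0\le V_1(y)\le\zeta(y)V(y)\le\theta^{-1}y\varphi_1(y)\le2\theta^{-1}(y-m)\varphi_1(y).$$
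Thus $G=\int\varphi_1(u)\,w$ is nonnegative, and
$$\int V_1(u)\le\frac2\theta\,G,\qquad L\int|\varphi_1(u)|\le\frac\nu2\,G. \tag{5}$$
Put
$$F=\tfrac12\|w_t\|^2+\tfrac12\mu\|\nabla w\|^2+\int V_1(u),\qquad N=F+\tfrac12\|w\|^2 .$$
Note that $N(s)\le C$.

**Proposition 7.** *For $s\le t\le T$,*
$$N(t)+\int_t^TG(\sigma)\,d\sigma\le Ce^{-2\kappa(t-s)}N(s). \tag{6}$$

*Proof.* Let $g=\varphi_0(u)-\varphi_0(m)$, so that $\|g\|\le C\|w\|$. The functions $m'$, $m''$ and $\varphi_0(m)$ lie in $\ker A$, so they are orthogonal to $w$ and $w_t$. Testing the equation with $w_t$ and with $w$ gives
$$F'=-\omega\|w_t\|^2+\tfrac12\mu'\|\nabla w\|^2-\langle g,w_t\rangle+m'\int\varphi_1(u),$$
$$\langle w,w_t\rangle'=\|w_t\|^2-\omega\langle w,w_t\rangle-\mu\|\nabla w\|^2-G-\langle g,w\rangle .$$
Let $\Lambda=N+\nu\langle w,w_t\rangle$. Then $\frac34N\le\Lambda\le\frac54N$. By (5), $|m'\int\varphi_1(u)|\le\frac\nu2G$. Since $\omega\ge4\nu$ and $\mu'\le0$,
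$$\Lambda'\le-3\nu\|w_t\|^2-\nu\mu\|\nabla w\|^2-\tfrac\nu2G+C\|w\|\,\|w_t\|+C\|w\|^2 .$$
Young's inequality and the first bound in (5) yield
$$\Lambda'+\tfrac\nu4G\le-\tfrac{\nu\theta}8N+C\|w\|^2 .$$
Poincaré's inequality gives $\|w\|^2\le2N/(\lambda\mu)$. Hence
$$\Lambda'+\tfrac\nu4G\le\big(-4\kappa+C_1/\mu(t)\big)\Lambda, \tag{7}$$
with $C_1=C_1(R,T)$.

Since $\mu\to\infty$ at $-\infty$, the integral $\int_{-\infty}^T(C_1/\mu-2\kappa)_+\,dt$ is finite. Gronwall's lemma therefore gives $\Lambda(t)\le Ce^{-2\kappa(t-s)}\Lambda(s)$. Finally, integrating (7) over $[t,T]$ gives $\int_t^TG\le C\Lambda(t)+C\int_t^T\Lambda$. This proves (6). ∎

**Proof of (b).** Where $|w|\le1$, we have $|w|^q\le w^2$. Where $|w|>1$,
$$|w|^q\le C(1+|u|^q)\le C(1+V_1(u))\le C(w^2+V_1(u)).$$
Thus $\|(w,w_t)\|_{X_t}\le C(N^{1/2}+N^{1/q})$, and (6) proves (b) for regular trajectories.

By Rellich's theorem and Fatou's lemma, the $X_t$ norm is lower semicontinuous under weak convergence in $H^1\times L^2$. So (b) passes to admissible solutions.

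In the Dirichlet case $u=w$, so this also proves (c).

**Proof of (c).** In the other cases, the mean of a regular trajectory satisfies
$$m''+\omega m'+\varphi(m)=-r,\qquad r=\int g+\int\varphi_1(u), \tag{8}$$
because $\varphi_1(m)=0$. By (5), $|r|\le C(\|w\|+G)$. Hence (6) gives
$$\int_t^T|r(\sigma)|\,d\sigma\le Ce^{-\kappa(t-s)}N(s)^{1/2}. \tag{9}$$
We claim that
$$\sup\big\{\operatorname{dist}_{X_t}\big((u,u_t)(t),\mathcal A(t)\big):\ u\text{ regular},\ E(s)\le R\big\}\to0\qquad(s\to-\infty). \tag{10}$$

Take $s_k\to-\infty$ and regular trajectories $u^k$ with $E^k(s_k)\le R$. Along a subsequence, $(m_k,m_k')(t)$ converges to some point $z_0\in\mathbb R^2$. Let $y$ solve (3) with state $z_0$ at time $t$.

By (9), $r_k\to0$ in $L^1(\sigma,t)$ for each fixed $\sigma<t$. By (8) and Gronwall's lemma, $(m_k,m_k')\to(y,y')$ uniformly on $[\sigma,t]$. Thus $|y|,|y'|\le L$ on $(-\infty,t]$, and $z_0\in K(t)$. By (b), $(u^k,u^k_t)(t)\to z_0$ in $X_t$. This proves (10).

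Since $\mathcal A(t)$ is compact, the distance to it is also lower semicontinuous under weak convergence in $H^1\times L^2$. So (10), applied with $R+1$, implies (c).

**Proof of (a).** In view of Lemma 6, it suffices to show that a datum $(u_0,v_0)\in\ker A\times\ker A$ has only one admissible solution, namely the solution of (3).

Let $u^k$ approximate an admissible solution with this datum. Each of the three terms of $E_s$ is lower semicontinuous along the sequence, and their sum converges. So each term converges. It follows that the data converge strongly in $H^1\times L^2$, and that $\int V(u^k(s))\to V(u_0)$.

As $V-V_1$ is bounded and continuous, $\int V_1(u^k(s))\to V_1(u_0)=0$. Hence $N^k(s)\to0$, and (6) gives $w=0$. This finishes the Dirichlet case. In the other cases, (8) and (9) show that $m$ solves (3). ∎

## 5. Proof of Theorem 2

If $\mathcal Z=\{y_0\}$, then $y_0$ is the unique minimum point of $V$. So $D_{V_*}=\{(y_0,0)\}$, which proves (a).

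Otherwise $K(t)$ is connected and contains at least two points, so its Hausdorff dimension is at least $1$. It remains to prove the upper bounds. We may use the Euclidean metric, since all norms on $\mathbb R^2$ are equivalent.

Fix $T$, and put $a=\frac12\inf_{t\le T}\omega(t)$. Cover the compact set $\mathcal Z_-=\{y\in\mathcal Z:\varphi'(y)\le0\}$ by the interiors of finitely many compact intervals $O_j$ on which $\varphi'\le a^2$. For $s\le T$, let $\Gamma_j(s)$ consist of the points of $K(s)$ whose solution satisfies $y(t)\in O_j$ for all $t\le s$.

**Step 1: $\Gamma_j(s)$ lies in a Lipschitz graph over $O_j$.** The difference $\delta$ of two such solutions satisfies
$$\delta''+\omega\delta'+\beta(t)\delta=0,\qquad -C\le\beta\le a^2\quad\text{on }(-\infty,s].$$
Let $g=e^{at}\delta$. Then $g,g'\to0$ at $-\infty$, and
$$g''+(\omega-2a)g'=c(t)g,\qquad c=a\omega-a^2-\beta\in[0,k^2],$$
with $k$ independent of the two solutions.

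We have $(gg')'\ge-(\omega-2a)gg'$ and $\omega-2a\ge0$. If $gg'$ were negative at some time, it would be at most that value at all earlier times. This is impossible, so $gg'\ge0$. Consequently
$$(g'^2-k^2g^2)'=-2(\omega-2a)g'^2+2(c-k^2)gg'\le0 .$$
Integrating from $-\infty$ gives $|g'|\le k|g|$. Thus $|\delta'(s)|\le(k+a)|\delta(s)|$, as required.

**Step 2: Hausdorff dimension.** Let $y$ be a nonconstant solution in $K$, with limit $y_-$ at $-\infty$. Its energy never exceeds $V(y_-)$. If $\varphi'(y_-)>0$, then $(y_-,0)$ is a strict local minimum of the energy, which forces $y\equiv y_-$. So $y_-\in\mathcal Z_-$, and therefore
$$K(T)=(\mathcal Z\times\{0\})\cup\bigcup_j\bigcup_{n\in\mathbb N}\Phi(T,T-n)\,\Gamma_j(T-n).$$
This is a countable union of sets of Hausdorff dimension at most $1$, which proves (b).

**Step 3: finite length.** Let $\omega$ be constant. Then $K$ and $\Gamma_j$ do not depend on time.

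A nonconstant orbit in $K$ has $y$ in the interior of some $O_j$ near $-\infty$. It stays in $\Gamma_j$ up to and including the first time, if any, at which $y$ reaches an endpoint of $O_j$. By Step 1, $\Gamma_j$ has at most one point above each endpoint. So $K$ is covered by a segment containing $\mathcal Z\times\{0\}$, finitely many Lipschitz graphs, and finitely many forward orbits.

It remains to show that every nonconstant forward orbit has finite length. By Lemma 6, it converges to some $(y_+,0)$. If $\varphi'(y_+)>0$, both eigenvalues of the linearization have negative real part, so $y'$ and $y''$ decay exponentially.

If $\varphi'(y_+)\le0$, then $g=e^{at}y'$ solves $g''=(a^2-\varphi'(y))g$, and the coefficient is positive for large $t$. There $g^2$ is convex, so $g$ has at most one zero. Thus $y$ is eventually monotone, and $y'\in L^1(0,\infty)$. The equation
$$(y'')'+\omega y''=-\varphi'(y)y'\in L^1(0,\infty)$$
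then gives $y''\in L^1(0,\infty)$.

A finite union of curves of finite length can be covered by $O(1/\varepsilon)$ balls of radius $\varepsilon$. This proves (c). ∎

## 6. Proof of Theorem 3

**The sharp dissipation rate.** Now put $\nu=\gamma/q=2\omega/(q+2)$. Then $\omega-\nu=\gamma/2$, and
$$c_0:=H+\nu-\frac\gamma2=H-\frac{q-2}{q+2}\,\omega\ge0 .$$
For regular trajectories, (4) gives the identity
$$(E+\nu I)'=-\gamma E-c_0\mu\|\nabla u\|^2-\nu\int\big(u\varphi(u)-qV(u)\big)-\nu\omega I .$$
The polynomial $y\varphi-qV$ has degree at most $q-1$. Since $E\ge1$ and $q\ge4$,
$$\Big|\int(u\varphi(u)-qV(u))\Big|\le CE^{1-1/q},\qquad |I|\le CE^{1/2+1/q}\le CE^{1-1/q}.$$
Choose a constant $C_0$ so that $J=E+\nu I+C_0\ge E/2$ always. Then $|J-E|\le CE^{1-1/q}$, and
$$J'+\gamma J+c_0\mu\|\nabla u\|^2=O(J^{1-1/q}).$$
For $Y=J^{1/q}$ we obtain
$$Y'+\nu Y\le C,\qquad\text{and}\qquad|Y'+\nu Y|\le C\ \text{ if }u\text{ is spatially constant}. \tag{11}$$
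These constants depend only on $V$ and $\omega$. In particular,
$$E(t)\le C_2\big(1+e^{-\gamma(t-s)}E(s)\big). \tag{12}$$

**Sufficiency.** Suppose $e^{\gamma s}R(s)\to0$. Then
$$\sigma(s):=s+\gamma^{-1}\log R(s)\to-\infty,\qquad \sigma(s)\ge s.$$
By (12), every regular trajectory with $E(s)\le2R(s)$ has $E(\sigma(s))\le3C_2$. Apply (10) with initial time $\sigma(s)$, and pass to admissible solutions by lower semicontinuity.

**Necessity.** Suppose $e^{\gamma s_k}R(s_k)\ge c>0$ along a sequence $s_k\to-\infty$. Then $R(s_k)\to\infty$.

For large $R$, the set $D_R$ has area at least $c'R^{1/2+1/q}=c'R^{\omega/\gamma}$. The vector field of (3) has divergence $-\omega$. So the planar sets
$$\Phi(t,s_k)D_{R(s_k)}\subset S(t,s_k)B_{s_k}(R(s_k))$$
have area at least
$$c'e^{-\omega(t-s_k)}R(s_k)^{\omega/\gamma}\ge c'e^{-\omega t}c^{\omega/\gamma}>0 .$$
By Theorem 2, the compact set $K$ has area zero. The area of its $\varepsilon$-neighbourhood therefore tends to zero with $\varepsilon$. Hence these sets are not attracted to $K$. ∎

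## 7. Proof of Theorem 4

On the circle, $u\mapsto\varphi(u)$ is Lipschitz from bounded subsets of $H^1$ to $L^2$, and $|E'|\le2HE$. Solutions are therefore unique and global in both time directions. By Duhamel's formula and Gronwall's lemma, their Galerkin approximations converge in $H^1\times L^2$, uniformly on compact time intervals.

### 7.1. Spatially constant solutions

By (11), $|(e^{\nu s}Y)'|\le Ce^{\nu s}$. So $e^{\nu s}Y(s)$ has a finite limit $l\ge0$ as $s\to-\infty$, and $|Y(s)-le^{-\nu s}|\le C$.

If $l=0$, the energy is bounded and the solution lies in $\mathcal A$. If $l>0$, then $J/E\to1$ and $e^{\gamma s}E(s)\to l^q$. These are alternatives 1 and 2.

### 7.2. Conformal time

Put $\tau=e^{-Ht}/H$ and $U=V/H^2$. The limit $t\to-\infty$ becomes $\tau\to\infty$, and the equation becomes
$$u_{\tau\tau}-u_{xx}+\tau^{-2}U'(u)=0 .$$
The quantity
$$\mathcal H(\tau)=e^{2Ht}E(t)=\tfrac12\|u_\tau\|^2+\tfrac12\|u_x\|^2+\tau^{-2}\int U(u)$$
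has derivative $-2\tau^{-3}\int U(u)\le0$. It thus has a finite limit as $\tau\to\infty$. Write
$$p=m_\tau,\qquad z=(w,\xi)=(w,w_\tau),\qquad|z|^2=\|w_x\|^2+\|\xi\|^2,\qquad Q=\tfrac12|z|^2 .$$

**Proposition 8.** *For each $B$ there are $\tau_1\ge1$ and $c>0$ such that $\mathcal H(1)\le B$ implies*
$$Q(\tau)\ge c\,Q(\tau_1)\qquad\text{for all }\tau\ge\tau_1.$$

This implies the theorem. Indeed, if $u$ is not spatially constant, then $Q(\tau_1)>0$ by uniqueness. Since $\mathcal H\ge Q$, the limit of $\mathcal H$ is positive, which is alternative 3.

### 7.3. Proof of Proposition 8

For $\tau\ge1$, the bound $\mathcal H\le B$ gives
$$|p|+|z|\le C,\qquad|m|\le C\tau^{2/q}. \tag{13}$$
A direct energy estimate then gives only $|Q'|\le C\tau^{-4/q}Q$, and this coefficient is not integrable. We improve it by averaging over the free wave flow, which is periodic. The method is single-frequency averaging [12], used for wave equations in [13].

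It suffices to treat the Galerkin system on trigonometric polynomials of degree at most $n$, with constants independent of $n$. All the algebra below is therefore finite-dimensional.

**Step 1: Hamiltonian form.** Introduce a variable $\eta$ conjugate to $\tau$, and the Poisson bracket
$$\{f,g\}=f_\tau g_\eta-f_\eta g_\tau+f_mg_p-f_pg_m+\langle\nabla_wf,\nabla_\xi g\rangle-\langle\nabla_\xi f,\nabla_wg\rangle .$$
Gradients are taken for the $L^2$ inner product on the mean-zero Galerkin space. If $f$ is independent of $\eta$, its derivative along solutions is $\{f,\mathbf H\}$, where
$$\mathbf H=Q+h_0+h_1,\qquad h_0=\eta+\tfrac12p^2+\tau^{-2}U(m),\qquad h_1=\tau^{-2}\sum_{k=2}^q\frac{U^{(k)}(m)}{k!}\int w^k .$$
The flow $W_\sigma$ of $Q$ is the free wave flow in $z$. It is linear, symplectic, isometric for $|\cdot|$, and has period $1$.

**Step 2: bounds independent of $n$.** Let $f(z)$ be a homogeneous polynomial of degree $k\ge2$. Put
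$$X_f=(\nabla_\xi f,-\nabla_wf),\qquad[f]=\sup_{|z|\le1}|X_f(z)| .$$
Then
$$|f(z)|\le[f]\,|z|^k,\qquad|\{f,Q\}(z)|\le[f]\,|z|^k. \tag{14}$$
The first bound follows from Euler's identity and $\|w\|\le\|w_x\|$. The second holds because $\{Q,f\}$ is the inner product of $z$ and $X_f(z)$ associated with $|\cdot|$.

For two such polynomials,
$$[fg]+[\{f,g\}]\le C[f][g],\qquad[f\circ W_\sigma]=[f], \tag{15}$$
where $C$ depends only on the degrees. Indeed,
$$X_{fg}=fX_g+gX_f,\qquad X_{\{f,g\}}=\pm(DX_f\,X_g-DX_g\,X_f),\qquad X_{f\circ W_\sigma}=W_\sigma^{-1}X_f\circ W_\sigma ,$$
and polarization bounds the operator norm of $DX_f(z)$ by $C_k[f]|z|^{k-2}$.

Finally, $\big[\int w^k\big]\le k$, because $\|w\|_{L^\infty}\le\|w_x\|$.

**Step 3: a filtration.** A *term* is a function
$$\tau^{-a}m^bp^cf(z),$$
where $a,b,c$ are nonnegative integers and $f$ is a homogeneous polynomial of degree $k\ge2$. Its *order* is $\frac q2a-b$. A finite sum of terms decomposes uniquely into terms with distinct indices $(a,b,c,k)$.

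If $|f(z)|\le C|z|^k$, then under (13) a term of order $j$ satisfies
$$|\tau^{-a}m^bp^cf(z)|\le C\tau^{-2j/q}Q. \tag{16}$$

Let $\mathcal F_j$ be the space of finite sums of terms of order at least $j$. A family of elements of $\mathcal F_j$, indexed by $n$, is said to be in $\mathcal P_j$ if its indices lie in a fixed finite set and its norms $[f]$ are bounded independently of $n$. Then
$$h_1\in\mathcal P_1,\qquad\{\mathcal P_i,\mathcal P_j\}\subset\mathcal P_{i+j},\qquad\{\mathcal P_j,h_0\}\subset\mathcal P_{j+1}. \tag{17}$$
The first two statements follow from Step 2, since $\partial_m$ and $\partial_p$ do not lower the order. For the third, note that
$$\{\cdot,h_0\}=\partial_\tau+p\,\partial_m-\tau^{-2}U'(m)\,\partial_p$$
on functions independent of $\eta$. These three operators raise the order by at least $q/2$, $1$ and $q-(q-1)=1$, respectively.

For fixed $n$, the relations (17) also hold for the spaces $\mathcal F_j$, and in addition $\{\mathcal F_j,Q\}\subset\mathcal F_j$. So
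$$\mathfrak g=\mathbb RQ+\mathbb Rh_0+\mathcal F_1$$
is a Lie algebra with ideal $\mathcal F_q$.

For $\chi\in\mathcal F_1$, the derivation $\mathcal L_\chi=\{\cdot,\chi\}$ satisfies $\mathcal L_\chi^k\mathfrak g\subset\mathcal F_k$ for $k\ge1$. It is thus nilpotent on $\mathfrak g/\mathcal F_q$. Therefore
$$\mathcal T_\chi=\sum_{k=0}^{q-1}\frac{\mathcal L_\chi^k}{k!}$$
induces a Lie algebra automorphism of $\mathfrak g/\mathcal F_q$, whose inverse is induced by $\mathcal T_{-\chi}$.

**Step 4: averaging.** For $j=1,\dots,q$ we construct
$$\mathbf H_j=Q+h_0+g_j+f_j,\qquad g_j\in\mathcal P_1,\quad\{g_j,Q\}=0,\quad f_j\in\mathcal P_j .$$
Start with $\mathbf H_1=\mathbf H$, $g_1=0$ and $f_1=h_1$. Given $\mathbf H_j$, define
$$\bar f_j=\int_0^1f_j\circ W_\sigma\,d\sigma,\qquad\chi_j=\int_0^1\sigma\,(f_j-\bar f_j)\circ W_\sigma\,d\sigma .$$
Both lie in $\mathcal P_j$, by (15). Periodicity gives $\{\bar f_j,Q\}=0$. Integration by parts gives $\{\chi_j,Q\}=f_j-\bar f_j$. Hence
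$$\mathcal L_{\chi_j}Q=\bar f_j-f_j\in\mathcal P_j. \tag{18}$$

Set $\mathbf H_{j+1}=\mathcal T_{\chi_j}\mathbf H_j$. It has the required form, with $g_{j+1}=g_j+\bar f_j$ and
$$f_{j+1}=\mathcal L_{\chi_j}(h_0+g_j+f_j)+\sum_{k=2}^{q-1}\frac{\mathcal L_{\chi_j}^k\mathbf H_j}{k!}.$$
By (17) and (18), $f_{j+1}\in\mathcal P_{j+1}$.

**Step 5: an almost conserved quantity.** Define
$$\widetilde Q=\mathcal T_{-\chi_1}\cdots\mathcal T_{-\chi_{q-1}}Q .$$
By (17) and (18), $\widetilde Q=Q+f$ with $f\in\mathcal P_1$.

We have $\{Q,\mathbf H_q\}=\{Q,f_q\}\in\mathcal F_q$. Applying the inverse automorphisms gives $\{\widetilde Q,\mathbf H\}\in\mathcal F_q$. On the other hand,
$$\{\widetilde Q,\mathbf H\}=\{f-h_1,Q\}+\{f,h_0+h_1\}.$$
By (14) and (17), the right side is a sum of terms with indices in a fixed finite set, whose polynomial factors are bounded by $C|z|^k$ uniformly in $n$. After collecting equal indices, the terms of order less than $q$ vanish, because the sum lies in $\mathcal F_q$.

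So (16) gives, along the solution,
$$|\widetilde Q-Q|\le C\tau^{-2/q}Q,\qquad\Big|\frac{d\widetilde Q}{d\tau}\Big|\le C\tau^{-2}Q,$$
where $C$ depends only on $B$ and $U$.

Choose $\tau_1\ge1$ with $C\tau_1^{-2/q}\le\frac12$. For $\tau\ge\tau_1$ we have $\frac12Q\le\widetilde Q\le\frac32Q$ and $d\widetilde Q/d\tau\ge-2C\tau^{-2}\widetilde Q$. Therefore
$$Q(\tau)\ge\tfrac13e^{-2C}Q(\tau_1).$$
Letting $n\to\infty$ proves Proposition 8, and with it Theorem 4. ∎
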